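\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\ZZ{\mathbb{Z}}
\newcommand{\tv}{\mathrm{TV}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Bin}{\mathrm{Bin}}

\title{A short proof of the impossibility of phylogeny reconstruction from $k$-mer counts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fan, Legried and Roch showed that, for fixed $k$, a phylogeny cannot be estimated consistently from the $k$-mer counts of its leaf sequences under the two-state symmetric substitution model. We give a short coupling proof of their theorem. It replaces their multivariate local limit theorem with the overlap between a binomial distribution and its translate. The proof applies to every pair of trees with positive pendant edge lengths, and it extends to any finite alphabet.
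\end{abstract}

\section{Introduction}

Evolutionary trees are usually inferred from molecular sequences that have first been aligned. Because alignment is expensive, many methods compare summaries of the unaligned sequences instead~\cite{VA03,Hau14}. A common summary is the vector of $k$-mer counts, which records how often each word of length $k$ occurs.

Fan, Legried and Roch~\cite{FLR22} showed that this summary loses too much information. They exhibited two trees for which the laws of the leaf counts keep a fixed amount of overlap as the sequences grow. In this paper we give an elementary proof of their theorem, in a stronger form:
\begin{quote}
\begin{center}
\emph{for fixed $k$, no two trees on the same leaves with positive edge lengths can be told apart with vanishing error from whole-sequence $k$-mer counts.}
\end{center}
\end{quote}

The counts have the same mean under both trees and fluctuate on the scale $\sqrt m$, where $m$ is the sequence length. The difficulty is to make them agree \emph{exactly}. We write the difference between the two count vectors in terms of the effects of single-bit flips, with each kind of flip used a net $O(\sqrt m)$ times. The data contain order $m$ fair bits of each kind, and their fluctuations can absorb this difference.

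\paragraph{Related work}
The only earlier proof we know is that of~\cite{FLR22}. It reduces the problem to three points of a symmetric pair of trees, passes to transition counts between non-overlapping $k$-mers, and eliminates the linear relations among these counts. It then cuts a Markov chain into excursions, verifies the hypotheses of the multivariate local limit theorem of Davis and McDonald~\cite{DM95}, and counts lattice points in an intersection of ellipsoids. We need none of these steps. In particular, the linear relations among $k$-mer counts never have to be identified. We keep two ideas from~\cite{FLR22}: equal means should force overlap, and the ends of the sequences can be fixed at a constant cost in probability. The same authors proved an analogous result for sequence lengths under a model with insertions and deletions~\cite{FLR20}.

Our tools are classical. Extracting fair coins from a lattice random variable is the Bernoulli part method of McDonald~\cite{McD79}, which also underlies~\cite{DM95}. See~\cite{GW17} for its history and~\cite[Section II.14]{Lin02} for the related Mineka coupling. Conditioning a locally dependent sum so that it becomes an independent one is a standard way to compare it with its translates; see, e.g.,~\cite{Rol08,RR15}. Replacing coordinates one at a time goes back to Lindeberg~\cite{Lin22}. We combine these ideas directly and use no theorem from these works.

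On the positive side, consistent reconstruction is possible when the sequences are cut into blocks and counts are kept for each block~\cite{DR13,ARS17}. Such methods use more data than the statistic studied here.

\paragraph{Organization}
Section~\ref{S:result} gives the definitions, the theorem and an outline of the argument. Section~\ref{S:proof} contains the proof, and Section~\ref{S:conclude} extends it to larger alphabets. The appendix recalls one textbook fact about total variation distance.

\section{Definitions and main result}\label{S:result}

We work in the setting of~\cite{FLR22} and write $[n]=\{1,\dots,n\}$.

\paragraph{$k$-mers.}
Fix an integer $k\ge1$.

\begin{definition}
The \textbf{count vector} of $\sigma\in\{0,1\}^m$ is $f_\sigma=(f_\sigma(w))_{w\in\{0,1\}^k}$, where
\[
f_\sigma(w)=\#\{1\le i\le m-k+1:\ (\sigma_i,\dots,\sigma_{i+k-1})=w\}.
\]
For an $n\times m$ binary array $x=(x_{u,i})$ with rows $x_1,\dots,x_n$, we set
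\[
F(x)=(f_{x_1},\dots,f_{x_n}).
\]
\end{definition}

\paragraph{Probabilistic model of sequence evolution.}
Let $T$ be a finite rooted tree with edge lengths and leaf set $[n]$. The root is not a leaf, and an edge ending at a leaf is called \emph{pendant}. In the Cavender--Farris--Neyman (CFN) model, the root receives a fair bit. The bit travels down the tree and flips at rate $1$, independently on different edges. The two ends of an edge of length $\ell$ therefore differ with probability $(1-e^{-2\ell})/2$.

Repeating this independently at $m$ \emph{sites} gives an $n\times m$ array. Its rows are the leaf sequences, its columns are i.i.d., and each entry is a fair bit.

\paragraph{An impossibility result.}
For probability measures on a countable set, let $\|\nu_1-\nu_2\|_\tv=\sup_S|\nu_1(S)-\nu_2(S)|$. Given trees $T_1$ and $T_2$, let $\mathcal L^{(r)}_m$ be the law of $F$ under the CFN model on $T_r$ with $m$ sites.

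\begin{theorem}\label{T:main}
For all $k\ge1$, $n\ge3$ and $h>0$ there is $\delta=\delta(k,n,h)>0$ with the following property. If $T_1$ and $T_2$ are trees with leaf set $[n]$ whose pendant edges have length at least $h$, then
\[
\|\mathcal L^{(1)}_m-\mathcal L^{(2)}_m\|_\tv\le1-\delta\qquad\text{for all }m\ge1.
\]
\end{theorem}

Theorem~1 of~\cite{FLR22} asserts that for each $n\ge3$ there are distinct trees, not depending on $k$, for which the $\limsup$ of this distance is less than $1$. To recover it, fix any two trees with different topologies and positive edge lengths, such as the pair used there. Every estimator based on $F$ then errs with probability at least $\delta/2$ on one of the two trees, whatever the value of $m$.

\medskip
\noindent{\bf Proof sketch.}
We generate arrays $X$ and $Y$ from the two trees so that a positive fraction of their columns are identical and uniformly distributed (Section~\ref{S:trees}). Two steps follow.
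\begin{enumerate}
\item \emph{Step 1 (Reduction to binomials).} Flipping a bit changes $F$ by a vector $\pm v_j$, where $j$ records the row and the neighboring bits. If $X$ and $Y$ agree at their ends, turning $X$ into $Y$ bit by bit gives $F(Y)-F(X)=\sum_jD_jv_j$, with integers $D_j$ of order $\sqrt m$ (Lemma~\ref{L:flip}). We then reveal everything except some well-separated common columns. This leaves
\[
F(X)=W+\sum_jB_jv_j,\qquad F(Y)=W+\sum_j(B_j+D_j)v_j,
\]
where $W$ and the $D_j$ are known, and the $B_j$ are independent binomials with order $m$ trials (Lemma~\ref{L:free}).
\item \emph{Step 2 (Shifting a binomial).} A shift of order $\sqrt m$ leaves each binomial law with an overlap bounded away from zero (Lemma~\ref{L:shift}). The number of indices $j$ does not depend on $m$, so the theorem follows.
\end{enumerate}

\section{Proof}\label{S:proof}

All constants in this section depend only on $k$, $n$ and $h$.

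\subsection{Coupling the two trees}\label{S:trees}

Let $p_r$ be the law of one column under $T_r$, and let $\varepsilon=(1-e^{-2h})^n\in(0,1)$. Given the states of the internal vertices, the leaf states are independent, and each takes either value with probability at least $(1-e^{-2h})/2$. Hence $p_r\ge\varepsilon2^{-n}$ pointwise, and we can write
\[
p_r=\varepsilon\,\mathrm{Unif}(\{0,1\}^n)+(1-\varepsilon)\,q_r,\qquad r=1,2,
\]
for some probability measures $q_1,q_2$.

Build two $n\times m$ arrays $X$ and $Y$ as follows, independently across sites. With probability $\varepsilon$, call the site \emph{shared} and place the same uniformly random column in both arrays. Otherwise, draw the column of $X$ from $q_1$ and, independently, the column of $Y$ from $q_2$. Then $F(X)$ has law $\mathcal L^{(1)}_m$ and $F(Y)$ has law $\mathcal L^{(2)}_m$.

Since $\P(X=Y)\ge\varepsilon^m$, any bounded range of $m$ is covered by decreasing $\delta$. So we may assume that $m$ exceeds a suitable constant, and in particular that $m\ge2k$.

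\medskip
\noindent{\bf Notation.}
A site $i$ is \emph{interior} if $k\le i\le m-k+1$. Its \emph{window} is then $\{i-k+1,\dots,i+k-1\}$. In an array $x$, the words to the left and right of the entry $x_{u,i}$ are
\[
x^-_{u,i}=(x_{u,i-k+1},\dots,x_{u,i-1}),\qquad x^+_{u,i}=(x_{u,i+1},\dots,x_{u,i+k-1}).
\]
Both are empty if $k=1$. The \emph{type} of this entry is $(u,x^-_{u,i},x^+_{u,i})$. There are $d=n4^{k-1}$ possible types, and the index $j$ always ranges over them. Finally, $\mathcal E$ is the event that all $2k-2$ non-interior sites are shared.

\subsection{Reduction to binomials}

For a type $j=(u,s,t)$, let $v_j\in(\ZZ^{2^k})^n$ have $u$-th component $f_{s1t}-f_{s0t}$ and all other components zero. Here $s1t$ and $s0t$ are concatenations. The $k$-mers that cover an interior site are exactly those inside its window. Therefore
\begin{equation}\label{E:rule}
\text{changing an interior entry of type $j$ from $0$ to $1$ adds $v_j$ to $F$.}
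\end{equation}
For $j=(u,s,t)$, define the integer
\begin{equation}\label{E:D}
D_j=\sum_{i=k}^{m-k+1}(Y_{u,i}-X_{u,i})\,\ind\{Y^-_{u,i}=s,\ X^+_{u,i}=t\}.
\end{equation}

\begin{lemma}[Net flips]\label{L:flip}
On $\mathcal E$ we have $F(Y)=F(X)+\sum_jD_jv_j$. Moreover, $\E[D_j^2]\le4km$ for every $j$.
\end{lemma}

\begin{proof}
Overwrite $X$ with $Y$ one entry at a time, from left to right in each row. On $\mathcal E$, only interior entries change. When the interior entry $(u,i)$ is reached, its type in the current array is $j=(u,Y^-_{u,i},X^+_{u,i})$. By~\eqref{E:rule}, overwriting it adds $(Y_{u,i}-X_{u,i})v_j$ to $F$. Summing over the entries gives the identity.

The difference $Y_{u,i}-X_{u,i}$ has mean zero because both bits are fair. It is independent of the indicator that multiplies it in~\eqref{E:D}, which involves only other sites. So the summands have mean zero and lie in $[-1,1]$. Two summands are independent when their windows are disjoint, and each window meets at most $4k-3$ windows, including itself. Expanding the square gives $\E[D_j^2]\le4km$.
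\end{proof}

Let $M=\lfloor m/(2k)\rfloor$. The $M$ sites $k,3k,\dots,(2M-1)k$ are interior and have disjoint windows. Call such a site \emph{free} if every site in its window is shared, and call the entries of $X$ at free sites \emph{free bits}. Let $N_j$ be the number of free bits of type $j$, and let $B_j$ be the number of these that equal $1$. Since the windows are disjoint and shared columns are uniform,
\begin{equation}\label{E:N}
N_j\sim\Bin(M,\alpha),\qquad\text{where }\alpha=\varepsilon^{2k-1}4^{-(k-1)}.
\end{equation}
Let $G$ consist of the set of shared sites together with the columns of $X$ and $Y$ at all sites that are not free.

\begin{lemma}[Free bits]\label{L:free}
The event $\mathcal E$, the integers $N_j$ and $D_j$, and the vector $W=F(X)-\sum_jB_jv_j$ are determined by $G$. Given $G$, the $B_j$ are independent and $B_j\sim\Bin(N_j,1/2)$.
\end{lemma}

\begin{proof}
The set of shared sites determines $\mathcal E$ and the set of free sites. The window of a free site contains no other free site, so $G$ determines the type of every free bit, and hence each $N_j$. By~\eqref{E:rule}, $W$ is the value of $F$ on the array obtained from $X$ by setting all free bits to $0$, and $G$ determines this array.

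In~\eqref{E:D}, the summand at a shared site is zero. The window of an unshared site contains no free site, because every site within distance $k-1$ of a free site is shared. So $G$ determines every summand of $D_j$.

Given the set of shared sites, the columns at free sites are independent, uniform, and independent of the columns at all other sites. Given $G$, the free bits are therefore independent fair bits. The $B_j$ are their sums over disjoint groups, which are determined by $G$ and have sizes $N_j$.
\end{proof}

\subsection{Shifting a binomial}

\begin{lemma}[Overlap]\label{L:shift}
For every $K>0$ there are $c>0$ and $N_0$ such that the following holds. If $N\ge N_0$ and $a$ is an integer with $|a|\le K\sqrt N$, then two $\Bin(N,1/2)$ variables $B,B'$ can be coupled so that $\P(B=B'+a)\ge c$.
\end{lemma}

\begin{proof}
Exchanging $B$ and $B'$ if necessary, assume $a\ge0$. The mass function $\pi$ of $\Bin(N,1/2)$ is nonincreasing on the integers $b\ge N/2$. Hence $\pi(b-a)\ge\pi(b)$ whenever $b\ge N/2+K\sqrt N$. By~\eqref{E:tv} in the appendix, there is a coupling with
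\[
\P(B=B'+a)=\sum_{b\in\ZZ}\min\{\pi(b),\pi(b-a)\}\ge\P\big(B\ge N/2+K\sqrt N\big).
\]
By the de Moivre--Laplace theorem, the right side tends to $\P(Z\ge2K)>0$, where $Z$ is standard normal. Take $c$ to be half of this limit.
\end{proof}

\subsection{Final bound on the total variation distance}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $\beta=\P(\mathcal E)=\varepsilon^{2k-2}$ and $L=\sqrt{16kd/\beta}$. Consider the event
\[
\mathcal A=\mathcal E\cap\Big\{|D_j|\le L\sqrt m\ \text{ and }\ N_j\ge\frac{\alpha m}{4k}\ \text{ for all }j\Big\},
\]
which is determined by $G$. By Lemma~\ref{L:flip} and Chebyshev's inequality, the probability that some $|D_j|$ exceeds $L\sqrt m$ is at most $4kd/L^2=\beta/4$. By~\eqref{E:N}, each $N_j/m$ tends to $\alpha/(2k)$ in probability. Hence $\P(\mathcal A)\ge\beta/2$ once $m$ exceeds a constant.

Take $c$ and $N_0$ from Lemma~\ref{L:shift} with $K=L\sqrt{4k/\alpha}$, and assume also that $\alpha m/(4k)\ge N_0$. Condition on a value of $G$ for which $\mathcal A$ holds. Then $N_j\ge N_0$ and $|D_j|\le K\sqrt{N_j}$ for all $j$. By Lemmas~\ref{L:flip} and~\ref{L:free},
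\[
F(X)=W+\sum_jB_jv_j,\qquad F(Y)=W+\sum_j(B_j+D_j)v_j,
\]
where $W$ and the $D_j$ are now fixed and the $B_j\sim\Bin(N_j,1/2)$ are independent.

Apply Lemma~\ref{L:shift} independently for each of the $d$ types. This couples the conditional laws of $(B_j)_j$ and $(B_j+D_j)_j$ so that the two vectors agree with probability at least $c^d$. Applying the map $(b_j)_j\mapsto W+\sum_jb_jv_j$ to both vectors does the same for the conditional laws of $F(X)$ and $F(Y)$. By~\eqref{E:tv}, every set $S$ therefore satisfies
\[
\big|\P(F(X)\in S\mid G)-\P(F(Y)\in S\mid G)\big|\le1-c^d\,\ind_{\mathcal A},
\]
the bound being trivial outside $\mathcal A$. Taking expectations and then the supremum over $S$ gives
\[
\|\mathcal L^{(1)}_m-\mathcal L^{(2)}_m\|_\tv\le1-c^d\beta/2
\]
for all $m$ above a constant. Smaller $m$ were handled in Section~\ref{S:trees}.
\end{proof}

\section{Concluding remarks}\label{S:conclude}

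The proof used only two properties of the column laws: they are strictly positive, and they have the same marginal at each leaf. The size of the alphabet is not important.

\begin{theorem}\label{T:general}
Let $R\ge1$, and let $p_1,p_2$ be strictly positive probability measures on $\{0,\dots,R\}^n$ whose $u$-th marginals agree for every $u$. Let $\mathcal L_m^{(r)}$ be the joint law of the $k$-mer counts of the rows of an array with $m$ i.i.d.\ columns of law $p_r$. Then $\sup_m\|\mathcal L^{(1)}_m-\mathcal L^{(2)}_m\|_\tv<1$ for every $k$.
\end{theorem}

\begin{proof}
Let $\nu$ be the law of $\xi\eta$, where $\xi$ is a fair bit and $\eta$ is an independent uniform element of $\{1,\dots,R\}$. Choose $\varepsilon\in(0,1)$ with $p_1,p_2\ge\varepsilon\nu^{\otimes n}$. Couple the arrays as in Section~\ref{S:trees}, with $\nu^{\otimes n}$ in place of the uniform law, generating each shared entry from its own pair $(\xi,\eta)$.

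A type is now a tuple $j=(u,s,a,t)$ with $1\le a\le R$, and $v_j$ has $u$-th component $f_{sat}-f_{s0t}$. Changing a letter of row $u$ from $x$ to $y$, between the words $s$ and $t$, adds
\[
\sum_{a=1}^R\big(\ind\{y=a\}-\ind\{x=a\}\big)\,v_{(u,s,a,t)}
\]
to $F$. Accordingly, replace $Y_{u,i}-X_{u,i}$ in~\eqref{E:D} by $\ind\{Y_{u,i}=a\}-\ind\{X_{u,i}=a\}$. This has mean zero because the marginals agree, so the proof of Lemma~\ref{L:flip} applies.

The free bits are now the $\xi_{u,i}$ at free sites, with types $(u,X^-_{u,i},\eta_{u,i},X^+_{u,i})$. Include the $\eta_{u,i}$ at free sites in $G$. The proof of Lemma~\ref{L:free} then applies too. Each $N_j$ is binomial with $M$ trials and success probability at least $\alpha=(\varepsilon/(2R))^{2k-1}$. The final bound follows as before, with $d$ the new number of types.
\end{proof}

Theorem~\ref{T:general} covers any irreducible continuous-time substitution process on a finite alphabet, started from stationarity, on trees with positive pendant edge lengths. This includes the Jukes--Cantor model, for which an extension was conjectured in~\cite{FLR22}.

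Treating all leaves at once also avoids a problem in the reduction to three points. Lemma~1 of the arXiv version of~\cite{FLR22} uses a Markov property of count vectors. It implies that the counts at two sibling leaves $A$ and $C$ are independent given the counts at their parent $C'$ and at a point $B'$ on another branch. Sequences have this property, but their counts need not. Take $k=2$ and $m=3$, and condition on the counts $f_{000}$ at $B'$ and $f_{010}=f_{101}$ at $C'$. The sequence at $C'$ is then $010$ or $101$, each with positive probability. Given that sequence, the events that $A$ has counts $f_{000}$ and that $C$ has counts $f_{000}$ are independent, and both are strictly more likely under $010$. Given only the counts, they are therefore positively correlated. Theorem~\ref{T:main} shows that the main result of~\cite{FLR22} is unaffected.

Our $\delta$ decays rapidly with $k$, and we have not tried to optimize it. We do not address the questions in~\cite{FLR22} about $k$ growing with $m$, or about insertions and deletions.

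\appendix

\section{Total variation and coupling}

For probability measures $\nu_1,\nu_2$ on a finite set, the coupling characterization of total variation distance~\cite[Proposition~4.7 and its proof]{LPW09} states that
\begin{equation}\label{E:tv}
1-\|\nu_1-\nu_2\|_\tv=\sum_z\min\{\nu_1(z),\nu_2(z)\}=\max\,\P(Z_1=Z_2).
\end{equation}
The maximum is over all pairs $(Z_1,Z_2)$ with $Z_1\sim\nu_1$ and $Z_2\sim\nu_2$, and it is attained.

\end{document}
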